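# Exact convergence rates for fractional tempered stable motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houdré and Kawai proved that fractional tempered stable motion with $H>1/\alpha$ converges weakly to fractional Brownian motion in long time and to fractional stable motion in short time. We determine the exact order of the long-time Wasserstein distance for the supremum norm, logarithms included, assuming only finite variance. We do the same for the Mandelbrot–Van Ness kernel, where the rates are faster than those obtained by transferring the Komlós–Major–Tusnády coupling through the kernel. In short time we find the exact asymptotic constant.

## 1. Introduction

Fix $d\in(0,\frac12)$ and put $G=d+\frac12$. Let $\|\cdot\|$ be the supremum norm on $[0,1]$. For $0<q\le1$ let $W_q(U,V)=\inf\mathbb E\|U-V\|^q$, the infimum being over couplings. The Molchan–Golosov and Mandelbrot–Van Ness kernels are
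$$K(t,s)=c_d\,s^{-d}Q(t,s)1_{0<s<t},\qquad Q(t,s)=\int_s^t(u-s)^{d-1}u^d\,du,$$
$$K^\circ(t,s)=c_d^\circ\big((t-s)_+^d-(-s)_+^d\big).$$
The constants are chosen so that integrating either kernel against Brownian motion gives standard fractional Brownian motion $B$ of index $G$.

Let $X$ be a centred Lévy process without Gaussian part, with Lévy measure $\nu$ normalised by $\int x^2d\nu=1$. Put
$$L_t=\int K(t,s)\,dX_s,\qquad L^\circ_t=\int K^\circ(t,s)\,dX_s .$$
Both have the covariance of $B$, and we use their continuous versions. The process $L$ is *fractional tempered stable motion* (fTSm), with $H=d+1/\alpha$, when
$$\nu(A)=\int\!\!\int_0^\infty 1_A(sx)s^{-1-\alpha}e^{-s}\,ds\,\rho(dx),\qquad 0<\alpha<2,\quad \int|x|^\alpha d\rho<\infty. \tag{1}$$

### Previous results

The main theorem of Houdré and Kawai [9] states that $h^{-G}L_{h\cdot}$ converges weakly to $B$ as $h\to\infty$, and that a drift-corrected $h^{-H}L_{h\cdot}$ converges to fractional stable motion as $h\to0$. It gives no rate.

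The best uniform rates I know for related models concern moving averages of random walks. They pass the Komlós–Major–Tusnády (KMT) coupling [10] through the kernel [11, 15, 16]. For $G>\frac12$ the bounds obtained this way are at best the KMT rates: $n^{-1/2}\log n$ with exponential moments, and $o(n^{1/p-1/2})$ with $p$ moments. For simple random walk, Szabados [15] proved the rate $n^{-1/2}\log n$ and conjectured $n^{-G}\log n$. Coutin and Decreusefond [4] give bounds for smooth test functions on Hilbert spaces.

In short time, González Cázares, Kramer-Bang and Mijatović [8] found the order $h^{1-q/\alpha}$ for the Lévy process itself, when $q<\alpha<1$ or $q=1<\alpha$.

### New results

In long time we assume only the following.

**(LC)** The tail $T(y)=\nu(|x|>y)$ is positive and log-convex on $(0,\infty)$.

Every measure (1) satisfies (LC), because its tail is a mixture of dilates of the log-convex functions $y\mapsto(y+s)^{-1-\alpha}e^{-y-s}$.

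Let $\nu_h(A)=h\nu(\sqrt h A)$ be the Lévy measure of $h^{-1/2}X_{h\cdot}$. For large $h$ define $J=J_h$ by $\nu_h(|x|>J)=1$. For $0<|x|\le1$ put
$$\lambda(x)=\log\frac e{|x|},\qquad \varphi(x)=\frac{|x|^{2G}}{\lambda(x)^d},\qquad \chi(x)=\begin{cases}x^3,&d\ne1/3,\\x^3\lambda(x),&d=1/3.\end{cases}$$
Set $\chi=0$ elsewhere, and let $m(x)=\min(x^2,|x|^{1/d})$ for all $x$. Define
$$\mathcal S=\Big|\int\chi\,d\nu_h\Big|,\qquad \mathcal M=\int m\,d\nu_h,\qquad \mathcal J=\int_{J<|x|\le1}\varphi\,d\nu_h .$$
These measure the effects of skewness, of the singularity of $K$ at $s=0$, and of the largest jump. All three tend to zero.

Constants in $\lesssim$ and $\asymp$ depend only on $\nu$ and $d$. In the long-time statements and their proofs, $h$ is sufficiently large.

**Theorem 1.** Under (LC), and so for every fTSm with $H>1/\alpha$,
$$\Delta(h):=W_1(h^{-G}L_{h\cdot},B)\ \asymp\ \mathcal S+\mathcal M+\mathcal J .$$

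**Theorem 2.** Under (LC),
$$\Delta^\circ(h):=W_1(h^{-G}L^\circ_{h\cdot},B)\ \asymp\ \Big|\int_{|x|\le1}x^3d\nu_h\Big|+\int_{|x|>1}x^2d\nu_h+\mathcal J .$$

**Corollary 3.** Assume (LC). Let $\kappa=\int x^3d\nu$ if this converges absolutely, and $\kappa=0$ otherwise.

(a) If $T$ decays exponentially, then $\mathcal J\asymp h^{-G}(\log h)^{G+1/2}$.

(b) If $T(y)\asymp y^{-p}$ at infinity with $p>2$, then $\mathcal J\asymp h^{-G(1-2/p)}(\log h)^{1/2-G}$.

In both cases
$$\Delta\asymp|\kappa|h^{-1/2}(\log h)^{1_{\{G=5/6\}}}+h^{-\frac{2-2G}{2G-1}}+\mathcal J,\qquad \Delta^\circ\asymp|\kappa|h^{-1/2}+\mathcal J .$$

Case (a) covers every $\rho$ of bounded support, including all the examples in [9]. With $G_*=(\sqrt{17}-1)/4$ it gives the following phase diagram for fTSm.

| Skewness | Range | Order of $\Delta(h)$ |
|---|---|---|
| $\kappa\ne0$ | $G<5/6$ | $h^{-1/2}$ |
| $\kappa\ne0$ | $G=5/6$ | $h^{-1/2}\log h$ |
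| $\kappa\ne0$ | $G>5/6$ | $h^{-(2-2G)/(2G-1)}$ |
| $\kappa=0$ | $G\le G_*$ | $h^{-G}(\log h)^{G+1/2}$ |
| $\kappa=0$ | $G>G_*$ | $h^{-(2-2G)/(2G-1)}$ |

For $K^\circ$, the rates in Corollary 3 are strictly faster than the KMT rates for every $G>\frac12$. In case (a) with $\kappa=0$ they attain the power in Szabados's conjecture, and the logarithm has exact exponent $G+\frac12$. His conjecture itself concerns a lattice walk and is not settled here.

For short time, assume (1), with $\rho$ symmetric if $\alpha=1$, as in [9]. Let $\bar X_t=X_t+t\int x\,d\nu$ if $\alpha<1$, and $\bar X=X$ otherwise. Let $\nu^0$ be (1) without the factor $e^{-s}$. Let $X^0$ be the strictly stable process with Lévy measure $\nu^0$, symmetric if $\alpha=1$. The rescaled process of [9] and its limit are
$$\hat L^h_t=h^{-1/\alpha}\int K(t,s)\,d\bar X_{hs},\qquad L^0_t=\int K(t,s)\,dX^0_s .$$

**Theorem 4.** The following limits hold in $(0,\infty]$ as $h\to0$. If $0<q<\alpha\le1$, then
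$$h^{q/\alpha-1}W_q(\hat L^h,L^0)\to|\Gamma(q-\alpha)|\int|x|^qd\rho\int_0^1K(1,s)^q\,ds .$$
If $1<\alpha<2$, then
$$h^{1/\alpha-1}W_1(\hat L^h,L^0)\to2|\Gamma(1-\alpha)|\Big(\max_\pm\int x_\pm\,d\rho\Big)\int_0^1K(1,s)\,ds .$$

The range $H>1/\alpha$ is that of the functional theorem in [9]. For $H<1/\alpha$ the paths are unbounded.

### Method and credits

We use the dyadic conditional quantile scheme of [10] in a Haar basis weighted by $s^{-d}$. Errors are summed level by level, as in [6]. Each error is dominated in convex order by a score function. Bounding transport by scores goes back to [13]; see also [2, 3, 12]. The score is computed from the Stein identity for infinitely divisible laws [1]. The lower bound by large local increments follows the idea of the Erdős–Rényi law [5]. Theorem 4 uses the thinning coupling of [8, 14].

## 2. Preliminary estimates

Put $\sigma(x)=x^2/\lambda(x)$, so that $\varphi(x)=|x|\sigma(x)^d$. Both functions increase with $|x|$. Also $\lambda(x)\le\lambda(\sigma(x))\le3\lambda(x)$ and $|x|\lambda(x)\le1$. Let $\beta=J/\lambda(J)$.

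**Lemma 5.** We have $J\to0$, $J\gtrsim h^{-1/2}\log h$ and $h^{-1}\lesssim\varphi(J)\lesssim\mathcal J$. Moreover,
$$\int_{|x|\le J}x^2e^{|x|/\beta}d\nu_h\lesssim1,\qquad \int_{|x|\le J}|x|^{2G+2}\lambda(x)\,d\nu_h\lesssim\varphi(J). \tag{2}$$

*Proof.* Finite variance gives $\nu_h(|x|>\varepsilon)\to0$ for each $\varepsilon>0$. Hence $J\to0$ and $\mathcal J\ge\varphi(J)/2$. Log-convexity gives $T(y)\ge ce^{-Cy}$, while $T(\sqrt hJ)=1/h$. This proves the lower bounds on $J$ and $\varphi(J)$.

We have $\nu_h(|x|>\beta)\le\beta^{-2}$ and $\log(1/\beta)\ge\lambda(J)$. Log-convex interpolation between $\beta$ and $J$ therefore gives
$$\nu_h(|x|>y)\le\beta^{-2(J-y)/(J-\beta)}\le\beta^{-2}e^{-2(y-\beta)/\beta},\qquad\beta\le y\le J .$$
Sum over the shells $n\beta<|x|\le(n+1)\beta$ with $n\ge1$, and use $\int x^2d\nu_h=1$ on $|x|\le\beta$. This proves the first bound in (2). The second follows from the first, since
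$$|x|^{2G}\lambda(x)\lesssim\beta^{2G}\lambda(\beta)e^{|x|/\beta},\qquad \beta^{2G}\lambda(\beta)\lesssim J^{2G}\lambda(J)^{-2d}\le\varphi(J).\qquad\square$$

**Lemma 6.** Let $F:(0,1]\to\mathbb R^n$ satisfy $F(s)=s^{-d}w+O(s^d)$. Fix $\delta\in(0,1]$, and put $E_x=\{s\in(0,1]:|x|s^{-d}\le\delta\}$ and $q_0=\min(1/d,2G+2)$. Then, with constants that may also depend on $F$ and $\delta$,
$$\int_{E_x^c}|xF|^2\lesssim m(x),\qquad\int_{E_x}|xF|^4\lesssim\min(x^2,|x|^{q_0}),\qquad\int_{E_x}(xF)^{\otimes3}=M_F\chi(x)+O(m(x)).$$
Here $M_F$ equals $\int_0^1F^{\otimes3}$, $3w^{\otimes3}$ or $0$, according as $d<\frac13$, $d=\frac13$ or $d>\frac13$.

*Proof.* If $|x|\ge\delta$, then $E_x$ is null and $|\chi(x)|\le x^2\lesssim m(x)$.

Otherwise $E_x=[s_0,1]$ with $s_0=(|x|/\delta)^{1/d}$. The first integral is $O(x^2s_0^{1-2d})=O(|x|^{1/d})$. The second is $O(|x|^{1/d})$ if $d>\frac14$, and $O(x^4\lambda(x))$ if $d\le\frac14$. For the third, use $F^{\otimes3}=s^{-3d}w^{\otimes3}+O(s^{-d})$. If $d\ne\frac13$, the error is $O(|x|^3s_0^{1-3d})=O(|x|^{1/d})$. If $d=\frac13$, use $\log(1/s_0)=3\lambda(x)+O(1)$. $\square$

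### A weighted Haar basis

For a dyadic interval $I=(k\tau,(k+1)\tau]$ with $k\ge0$, let $f_I$ be $s^{-d}1_I$ normalised in $L^2$. Let $I^-,I^+$ be the halves of $I$. Let $g_I$ be the unit vector in the span of $f_{I^-},f_{I^+}$ that is orthogonal to $f_I$ and positive on $I^-$. Then $f_{(0,1]}$ and the $g_I$ with $I\subset(0,1]$ form an orthonormal basis of $L^2(0,1)$. Call $I$ *interior* if $k\ge1$.

Let $F_k(s)=(f_{(k,k+1]},g_{(k,k+1]})(k+s)$ for $s\in(0,1]$. Since $(f_I,g_I)=f_{I^-}w_-+f_{I^+}w_+$ for an orthonormal pair $w_\pm\in\mathbb R^2$, the following hold uniformly in $k$:

- $\int_0^1F_kF_k^{\mathsf T}=\mathrm{Id}$.
- $|F_k|\asymp1$ for $k\ge1$. Also $|F_0(s)|\asymp s^{-d}$, and $F_0$ satisfies the hypothesis of Lemma 6.
- For every $u\in\mathbb R^2$, we have $|u\cdot F_k|\ge c|u|$ on at least one of $(\frac14,\frac12]$ and $(\frac12,1]$.

Put $e_I(t)=\langle K(t,\cdot),g_I\rangle$. By scaling, $e_I(t)=\tau^Ga_k(t/\tau)$, where $a_k=e_{(k,k+1]}$ is defined on $[0,\infty)$.

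**Lemma 7.** We have $\sum_k(a_k(t)^2+a_k'(t)^2)\lesssim1$, uniformly in $t$. In particular,
$$\|e_I\|\lesssim\tau^G,\qquad\sum_{|I|=\tau}\|e_I\|\lesssim\tau^{G-1}. \tag{3}$$
Let $\xi_I$ be independent variables indexed by some intervals of length $\tau\le1$. If $\log\mathbb Ee^{\theta\xi_I}\le b^2\theta^2$ for $|\theta|\le\theta_0$, where $\theta_0=\infty$ is allowed, then
$$\mathbb E\Big\|\sum\xi_Ie_I\Big\|\lesssim\tau^G\big(b\sqrt{\lambda(\tau)}+\lambda(\tau)/\theta_0\big). \tag{4}$$

*Proof.* Write $g_k=g_{(k,k+1]}$. By Fubini's theorem, $a_k$ is absolutely continuous, vanishes for $t\le k$, and satisfies
$$a_k'(t)=c_dt^d\int_0^t(t-s)^{d-1}s^{-d}g_k(s)\,ds .$$
This is uniformly bounded for $t\le k+2$. For $k=0$, the reason is that $t^d\int_0^t(t-s)^{d-1}s^{-2d}ds$ is constant.

Now let $t\ge k+2$. We have $\int s^{-d}g_k=0$ and $\int s^{-d}|g_k|\lesssim(k+1)^{-d}$. Together with $t\le(k+1)(t-k)$, this gives $|a_k'(t)|\lesssim(t-k)^{2d-2}$. Also,
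$$|\partial_sQ(t,s)|=\Big|-(t-s)^{d-1}t^d+d\int_0^{t-s}y^{d-1}(y+s)^{d-1}dy\Big|\lesssim s^d(t-s)^{d-1}+s^{2d-1}. \tag{5}$$
The same cancellation gives $|a_k(t)|\lesssim(t-k)^{d-1}+(k+1)^{d-1}$. These bounds are square summable because $d<\frac12$.

For (4), put $N=1/\tau$ and $P=\sum\xi_Ia_k$. On any unit interval, $\sup|P|\le\int(|P|+|P'|)$. By Jensen's inequality, for $0<\theta\le c\theta_0$,
$$\mathbb E\exp\Big(\frac\theta2\sup_{[0,N]}|P|\Big)\le\frac12\int_0^N\mathbb E\big(e^{\theta|P|}+e^{\theta|P'|}\big)\le2Ne^{Cb^2\theta^2}.$$
Take logarithms and optimise in $\theta$. $\square$

Estimate (5) also shows that $K(1,\cdot)$ satisfies the hypothesis of Lemma 6, with $w=c_d/(2d)>0$.

## 3. The coupling on one interval

Write $\xi\preceq\xi'$ if $\mathbb E\psi(\xi)\le\mathbb E\psi(\xi')$ for all convex Lipschitz $\psi$.

**Lemma 8.** Let $D$ be integrable, with a positive $C^1$ density $p$ such that $p'\in L^1$. Let $V$ be the increasing map for which $V(D)$ is standard normal. Then
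$$D-V(D)\preceq D+(p'/p)(D).$$

*Proof.* By mollification we may take $\psi$ smooth. Let $\gamma$ be the standard normal density, so that $\gamma(V)V'=p$. Put $\xi(x)=x-V(x)$. Then
$$\big[\psi'(\xi)(p-\gamma(V))\big]'=\psi'(\xi)(p'+Vp)-\psi''(\xi)\,p\,\frac{(V'-1)^2}{V'} .$$
The bracket vanishes at $\pm\infty$, so $\int\psi'(\xi)(p'+Vp)\ge0$. Now integrate the convexity inequality $\psi(x+p'/p)\ge\psi(\xi)+\psi'(\xi)(V+p'/p)$ against $p$. $\square$

The lower bound will use the upper bound for a truncated process. So from now on let $\mu$ be either $\nu_h$ or its restriction to $[-J,J]$, and put $v=1-\int x^2d\mu$. Let $X^\mu$ be the centred pure-jump Lévy process with Lévy measure $\mu$. Set $\tilde X=X^\mu+\eta W$, where $\eta=1/h$ and $W$ is an independent Brownian motion.

For $I=(k\tau,(k+1)\tau]$ define
$$Y_I=(S_I,D_I)=\int(f_I,g_I)\,d\tilde X .$$
This vector has Gaussian covariance $\eta^2\mathrm{Id}$. Its Lévy measure is the image of $\tau\,ds\,\mu(dx)$ on $(0,1]\times\mathbb R$ under
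$$z=\tau^{-1/2}xF_k(s).$$
Put $r=h\tau$. Let $Y_1$ be the sum of the Gaussian part of $Y_I$ and its compensated jumps from $E_1=(\frac14,1]\times\{|x|\le h^{-1/2}\}$. It has a smooth positive density $p_1$.

**Lemma 9.** There is $A_0$ such that, if $r\ge A_0\log h$, then for $0\le n\le3$,
$$|\nabla^np_1(y-z)|\lesssim(1+|y|)^ne^{C|y||z|}p_1(y)\qquad(|y|\le c\sqrt r,\ z\in\mathbb R^2), \tag{6}$$
$$\int_{|y|>R}|\nabla^np_1|\lesssim e^{-cR^2}\qquad(1\le R\le\sqrt r). \tag{7}$$

*Proof.* The tail $T$ is convex and strictly decreasing, so the image of $\nu$ under $x\mapsto|x|$ has an almost everywhere positive density. By the Riemann–Lebesgue lemma,
$$\int_{|x|\le1}(1-\cos tx)\,d\nu\gtrsim\min(t^2,1).$$
The log-Laplace transform of $Y_1$ is
$$\Psi(\theta)=\tfrac12\eta^2\theta\cdot\theta+r\int_{1/4}^1\int_{|x|\le1}(e^w-1-w)\,\nu(dx)\,ds,\qquad w=\frac{x\,\theta\cdot F_k(s)}{\sqrt r}.$$
Let $\theta,u\in\mathbb R^2$ with $|\theta|\le\sqrt r$. The properties of $F_k$ give
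$$c\,\mathrm{Id}\le\nabla^2\Psi(\theta)\le C\,\mathrm{Id},\qquad|\nabla^3\Psi(\theta+iu)|\lesssim r^{-1/2},$$
$$\operatorname{Re}\Psi(\theta+iu)-\Psi(\theta)\le-c\min(|u|^2,r)-\tfrac12\eta^2|u|^2. \tag{8}$$
Fourier inversion gives
$$p_1(y)=\frac{e^{\Psi(\theta)-\theta\cdot y}}{(2\pi)^2}\int e^{\Psi(\theta+iu)-\Psi(\theta)-iu\cdot y}du. \tag{9}$$
By (8), the modulus of the integrand, weighted by $(1+|u|)^3$, has integral $O(1+e^{-cr}h^5)$. This is bounded when $A_0$ is large. Hence, for all $y$,
$$|\nabla^np_1(y)|\lesssim(1+|\theta|)^ne^{\Psi(\theta)-\theta\cdot y}. \tag{10}$$
Taking $\theta=\varepsilon Ry/|y|$ with $\varepsilon$ a small constant, and integrating, proves (7).

If $|y|\le c\sqrt r$ with $c$ small, the minimiser of $\Psi(\theta)-\theta\cdot y$ over $|\theta|\le\sqrt r$ satisfies $|\theta|\le C|y|<\sqrt r$. Thus $\nabla\Psi(\theta)=y$. For this $\theta$, use Taylor's formula on $|u|\le r^{1/10}$ and (8) elsewhere. The integral in (9) is then $2\pi(\det\nabla^2\Psi(\theta))^{-1/2}+o(1)$, uniformly as $h\to\infty$. So $p_1(y)\gtrsim e^{\Psi(\theta)-\theta\cdot y}$. Applying (10) at $y-z$ with the same $\theta$ proves (6). $\square$

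**Lemma 10.** After enlarging $A_0$, there is $C_1$ with the following property. Let $r\ge A_0\log h$ and $1\le\ell\le2\log h$. Let $E\supset E_1$ be a set on which $|z|\le\sqrt\ell$. Let $\Lambda'$ and $\Lambda''$ be the parts of the Lévy measure of $Y_I$ coming from $E$ and $E^c$. Put
$$b=\eta^2+v+\int|z|^2d\Lambda''+\sqrt\ell\,\Big|\int z^{\otimes3}d\Lambda'\Big|+\ell\int|z|^4e^{C_1\sqrt\ell|z|}d\Lambda' .$$
Then $Y_I$ can be coupled with a standard normal $Z$, independent of $S_I$, so that $D_I-Z\preceq\xi'+\xi''$. Here $\xi',\xi''$ are centred and satisfy
$$\log\mathbb Ee^{\theta\xi'}\le Cb^2\theta^2\quad(\theta\in\mathbb R),\qquad\mathbb E|\xi''|\lesssim be^{-\ell}+\int|z|\,d\Lambda'' .$$
The same holds with the two coordinates interchanged.

*Proof.* Split $Y_I=Y'+Y''$, where $Y''=(S'',D'')$ consists of the compensated jumps from $E^c$. Write $Y'=(S',D')=Y_1+Y_2$ with independent summands. Let $p$ and $\Sigma$ be the density and covariance of $Y'$. Then $|\mathrm{Id}-\Sigma|\lesssim\eta^2+v+\int|z|^2d\Lambda''$. Define
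$$\mathcal Af(y)=(\mathrm{Id}-\Sigma)\nabla f(y)+\int z\,[f(y-z)-f(y)+z\cdot\nabla f(y)]\,\Lambda'(dz).$$
By the Lévy–Khintchine formula, the Fourier transform of $yp+\Sigma\nabla p$ is $\hat p(u)\int z(e^{iu\cdot z}-1-iu\cdot z)\,d\Lambda'$. Thus $yp+\nabla p=\mathcal Ap$. Since $\mathcal A$ commutes with convolution,
$$Y'+\nabla\log p(Y')=\mathbb E\big[(\mathcal Ap_1/p_1)(Y_1)\mid Y'\big].$$

Let $U$ be the second coordinate of $(\mathcal Ap_1/p_1)(Y_1)$. It is centred. Apply Lemma 8 conditionally on $S'$, and then Jensen's inequality. We obtain a standard normal $Z$ that is a function of $Y'$, is independent of $S'$, and satisfies $D'-Z\preceq U$. It is independent of $(S',Y'')$, and hence of $S_I$. Moreover $D_I-Z\preceq U+D''$.

Taylor's formula gives
$$|\mathcal Ap_1(y)|\lesssim|\mathrm{Id}-\Sigma||\nabla p_1(y)|+\Big|\int z^{\otimes3}d\Lambda'\Big||\nabla^2p_1(y)|+\int\!\!\int_0^1|z|^4|\nabla^3p_1(y-tz)|\,dt\,d\Lambda' .$$
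Take $R=A_1\sqrt\ell$ with $A_1$ a large constant, and enlarge $A_0$ so that $R\le c\sqrt r$. Since $|z|\le\sqrt\ell$, estimate (7) at radius $(A_1-1)\sqrt\ell$ gives
$$\mathbb E|U|1_{|Y_1|>R}\lesssim be^{-\ell}.$$
On $|Y_1|\le R$, estimate (6) gives $|U|\lesssim b(1+|Y_1|)$, with $C_1=CA_1$. By (7), the variable $(1+|Y_1|)1_{|Y_1|\le R}$ is sub-Gaussian with a bounded constant. Take $\xi'$ to be $U1_{|Y_1|\le R}$ minus its mean, and $\xi''=U+D''-\xi'$. Since $\mathbb E|D''|\le2\int|z|\,d\Lambda''$, both bounds follow. $\square$

## 4. The upper bound

Let $L^\mu=\int K(\cdot,s)\,dX^\mu_s$ and
$$\mathcal P=v+\varphi(J)+\int_{J<|x|\le1}\varphi\,d\mu+\int_{|x|>1}x^2d\mu .$$
By Lemma 5,
$$\eta+\int_{|x|\le1}|x|^{2G+2}\lambda(x)\,d\mu\lesssim\mathcal P. \tag{11}$$

**Proposition 11.** $W_1(L^\mu,B)\lesssim\mathcal P+|\int\chi\,d\mu|+\int m\,d\mu$.

For $\mu=\nu_h$, the process $L^\mu$ has the law of $h^{-G}L_{h\cdot}$ and $v=0$. So this is the upper bound of Theorem 1.

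*Proof.* **Step 1: parameters.** Let $C_2=C_1\sup_{k\ge1}\sup_s|F_k(s)|$. Fix $\delta\in(0,1]$ such that $C_2\delta\le\frac12$, $\delta|F_k|\le1$ for $k\ge1$, and $\delta s^d|F_0(s)|\le1$.

For dyadic $\tau\le1$ put $x_\tau=\delta\sqrt{\tau\lambda(\tau)}$. This increases with $\tau$, and $\sigma(x_\tau)\asymp\tau$. Thus, for $|x|\le1$,
$$|x|>x_\tau\ \Rightarrow\ \tau\lesssim\sigma(x),\qquad|x|\le x_\tau\ \Rightarrow\ \tau\gtrsim\sigma(x). \tag{12}$$

Let $\tau_*$ be the dyadic number in $[A\sigma(J),2A\sigma(J))$, where $A\ge1$ is a large constant. Call $\tau$ *coarse* if $\tau\ge\tau_*$, and *fine* otherwise. For large $h$ we have $\lambda(J)\le\lambda(\tau_*)\le3\lambda(J)$, and Lemma 5 gives $h\sigma(J)\gtrsim\log h$. So $A$ can be chosen such that every coarse $\tau$ satisfies
$$h\tau\ge A_0\log h,\qquad\lambda(\tau)\le2\log h,\qquad x_\tau\ge J,\qquad C_2\sqrt{\lambda(\tau)/\tau}\le\frac1{2\beta}. \tag{13}$$

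**Step 2: construction.** For a coarse interior interval, apply Lemma 10 with $\ell=\lambda(\tau)$ and $E=\{|x|\le x_\tau\}$. For a coarse interval $(0,\tau]$, apply it with $\ell=1$ and $E=\{|x|\tau^{-1/2}s^{-d}\le\delta\}$. The hypotheses hold by Step 1.

Sample $Z_I$ from the resulting conditional law given $Y_I$, using fresh randomness for each $I$. Using the interchanged version on $(0,1]$, sample a standard normal $Z_0$ from its conditional law given $S_{(0,1]}$ alone. For fine $I$, take fresh standard normals $Z_I$.

All these normals are independent. Indeed, at a given coarse level the triples $(S_I,D_I,Z_I)$ are independent, and each $Z_I$ is independent of $S_I$. All earlier normals are functions of this level's $S_I$ and of earlier auxiliary randomness.

Put $e_0(t)=\langle K(t,\cdot),f_{(0,1]}\rangle$, so that $\|e_0\|\le1$. By Parseval's identity, $B=Z_0e_0+\sum Z_Ie_I$ is a fractional Brownian motion. The process $\tilde L=\int K\,d\tilde X$ satisfies $\mathbb E\|\tilde L-L^\mu\|\lesssim\eta$. Expanding at rational times and using continuity,
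$$\|\tilde L-B\|\le|S_{(0,1]}-Z_0|+\sum_\tau\Big\|\sum_{|I|=\tau}(D_I-Z_I)e_I\Big\|.$$

**Step 3: fine levels.** The interval $(0,\tau]$ contributes $O(\tau^G)$ in expectation. For interior $I$, the part of $D_I$ due to jumps with $|x|>J$ has $L^1$ norm $O(\sqrt\tau\int_{|x|>J}|x|\,d\mu)$. By (2), the rest of $D_I-Z_I$ has log-Laplace transform at most $C\theta^2$ for $|\theta|\le c\sqrt\tau/\beta$. By (3) and (4), the fine levels contribute at most a constant times
$$\sum_{\tau<\tau_*}\Big(\tau^G\sqrt{\lambda(\tau)}+\tau^d\lambda(\tau)\beta+\tau^d\!\int_{|x|>J}|x|\,d\mu\Big)\lesssim\varphi(J)+\sigma(J)^d\!\int_{|x|>J}|x|\,d\mu\lesssim\mathcal P .$$

**Step 4: coarse interior intervals.** The errors at one level are independent, and the norm is convex and Lipschitz in each of them. We may therefore replace them, one at a time, by independent copies of the dominating variables of Lemma 10. Apply (4) to the $\xi'$ and (3) to the $\xi''$, noting that $e^{-\ell}\le\tau$ for $\ell=\lambda(\tau)$. Level $\tau$ contributes at most a constant times
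$$\begin{aligned}&\tau^G\sqrt\ell\,(\eta^2+v)+\tau^d\ell\,\Big|\int_{|x|\le1}x^3d\mu\Big|\\&+\int_{|x|>x_\tau}\big(\tau^G\sqrt\ell\,x^2+\tau^d|x|+\tau^d\ell|x|^31_{|x|\le1}\big)\,d\mu\\&+\tau^{G-1}\ell^{3/2}\int_{|x|\le x_\tau}x^4e^{C_2|x|\sqrt{\ell/\tau}}\,d\mu .\end{aligned}$$

We sum each line over coarse $\tau$. The first gives $O(\mathcal P+|\int_{|x|\le1}x^3d\mu|)$.

In the second line, $|x|>J$ by (13). For $|x|>1$, the integrands sum to $O(x^2)$. For $|x|\le1$, by (12) they sum to at most
$$C\sigma(x)^d\big(x^2+|x|+|x|^3\lambda(x)\big)\lesssim\varphi(x).$$

In the third line, first take $J<|x|\le x_\tau$. The exponential is at most $e^{\ell/2}=(e/\tau)^{1/2}$. By (12), the sum over $\tau$ is at most
$$C\sigma(x)^{G-3/2}\lambda(x)^{3/2}x^4=C|x|^{2G+1}\lambda(x)^{3-G}\lesssim\varphi(x).$$
The integral over $|x|\le J$ is $O(\beta^2)$, by (2) and (13). Its total contribution is at most
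$$C\sigma(J)^{G-1}\lambda(J)^{3/2}\beta^2=C\varphi(J).$$

Thus the coarse interior intervals contribute $O(\mathcal P+|\int_{|x|\le1}x^3d\mu|)$. The last term equals $|\int\chi\,d\mu|$ if $d\ne\frac13$, and is at most $\int m\,d\mu$ if $d=\frac13$.

**Step 5: coarse intervals $(0,\tau]$.** Here $|z|\gtrsim1$ on $E^c$, so $\int|z|\,d\Lambda''\lesssim\int|z|^2d\Lambda''$. Lemma 10, and Lemma 6 at the point $x/\sqrt\tau$, give
$$\mathbb E|D_I-Z_I|\lesssim\eta^2+v+\tau\Big|\int\chi(x/\sqrt\tau)\,d\mu\Big|+\int\min\big(x^2,|x|^{q_0}\tau^{1-q_0/2}\big)\,d\mu .$$
The same bound with $\tau=1$ holds for $\mathbb E|S_{(0,1]}-Z_0|$. We multiply by $\tau^G$ and sum.

Treating $q_0<2G+2$ and $q_0=2G+2$ separately, and splitting the second sum at $\tau=x^2$, we get
$$\sum_\tau\tau^G\min\big(x^2,|x|^{q_0}\tau^{1-q_0/2}\big)\lesssim m(x)+|x|^{2G+2}\lambda(x)1_{|x|\le1}.$$
Also,
$$|\tau^{3/2}\chi(x/\sqrt\tau)-\chi(x)|\le\begin{cases}|x|^31_{\sqrt\tau<|x|\le1},&d\ne1/3,\\ \lambda(\tau)m(x),&d=1/3.\end{cases}$$
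Since $G+1=d+\frac32$ and $3+2d=2G+2$, it follows that
$$\sum_\tau\tau^{G+1}\Big|\int\chi(x/\sqrt\tau)\,d\mu\Big|\lesssim\Big|\int\chi\,d\mu\Big|+\int m\,d\mu+\int_{|x|\le1}|x|^{2G+2}d\mu .$$
Estimate (11) completes the proof. $\square$

## 5. The lower bound

Write $L^h=h^{-G}L_{h\cdot}$.

**Step 1: the marginal at time one.** With $z=xK(1,s)$ we have
$$\mathbb Ee^{iL^h_1}=e^{-1/2+\zeta},\qquad\zeta=\int\!\!\int_0^1\big(e^{iz}-1-iz+\tfrac12z^2\big)\,ds\,\nu_h(dx).$$
Dominated convergence gives $\zeta\to0$. Hence $\Delta\ge e^{-1/2}|e^\zeta-1|\gtrsim|\zeta|$.

We have $\operatorname{Re}\zeta\asymp\iint\min(z^2,z^4)$, and $K(1,s)\gtrsim s^{-d}$ on $(0,\frac12]$. Restricting first to $s\le\frac12\min(1,|x|^{1/d})$, and then to $s\le\frac12$, gives
$$\operatorname{Re}\zeta\gtrsim\mathcal M+\int\min(x^2,x^4)\,d\nu_h .$$

Apply Lemma 6 to $F=K(1,\cdot)$. On $E_x$ use $\sin z-z=-z^3/6+O(\min(z^2,z^4))$, and off $E_x$ use $|\sin z-z|\lesssim z^2$. This gives
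$$\operatorname{Im}\zeta=-\tfrac16M_F\int\chi\,d\nu_h+O(\mathcal M+\operatorname{Re}\zeta).$$
If $d\le\frac13$ then $M_F>0$, and if $d>\frac13$ then $\mathcal S\le\mathcal M$. Therefore
$$\Delta\gtrsim\mathcal S+\mathcal M+\int\min(x^2,x^4)\,d\nu_h. \tag{14}$$

**Step 2: a jump of size $J$.** Put $\omega(\tau)=\tau^G\sqrt{\lambda(\tau)}$. By the classical modulus of continuity of $B$ and Fernique's theorem, the variable
$$N_B=\sup_{0\le s<t\le1}\frac{|B_t-B_s|}{\omega(t-s)}$$
is integrable. For $\tau=\varepsilon\sigma(x)$ with $0<\varepsilon\le\frac12$ we have $\lambda(\tau)\le3\lambda(\varepsilon)\lambda(x)$, and so
$$\tau\le\omega(\tau)\le\sqrt{3\varepsilon\lambda(\varepsilon)}\,|x|\tau^d. \tag{15}$$

Split $L^h=L'+L''$ into the independent centred parts driven by jumps with $|x|\le J$ and with $|x|>J$. The latter jumps arrive at rate one. With probability $e^{-1}ds\,\nu_h(dx)$ there is exactly one of them in $(0,1]$, at time $s$ and of size $x$.

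Their compensator in $L''$ is a multiple of $t^{1+d}$. The multiple is bounded, since $\int_{|x|>J}|x|\,d\nu_h\le1$ by Cauchy–Schwarz. Also $K(s+\tau,s)\ge c\tau^d$. So on the one-jump event, if $s,\tau\le\frac12$,
$$|L''_{s+\tau}-L''_s|\ge c|x|\tau^d-C\tau. \tag{16}$$

Take $\tau=\varepsilon\sigma(J)$ and $\Phi_0(f)=\sup_{|t-s|\le\tau}|f(t)-f(s)|$. This functional is convex and 2-Lipschitz. By Jensen's inequality and (16),
$$2\Delta\ge\mathbb E\Phi_0(L^h)-\mathbb E\Phi_0(B)\ge\mathbb E\Phi_0(L'')-\omega(\tau)\mathbb EN_B\ge cJ\tau^d-C\omega(\tau).$$
Choosing $\varepsilon$ small in (15) gives
$$\Delta\gtrsim\varphi(J). \tag{17}$$

**Step 3: all larger jumps.** Choose $M_0$ with $\mathbb P(N_B\le M_0)\ge\frac12$. Define the convex 2-Lipschitz functional
$$\Phi(f)=\sup_{s<t}\big(|f(t)-f(s)|-M_0\omega(t-s)\big)_+ .$$
Take $B$ independent of $L''$. Jensen's inequality gives $\mathbb E[\Phi(B+L'')\mid B]\ge\Phi(B)$.

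On $\{N_B\le M_0\}$ we have $\Phi(B)=0$. Suppose also that the one-jump event occurs, with $s\le\frac12$ and $J<|x|\le1$. Use (15) and (16) with $\tau=\varepsilon\sigma(x)$, for a small fixed $\varepsilon$. They give
$$\Phi(B+L'')\ge c|x|\tau^d-C\tau-2M_0\omega(\tau)\gtrsim\varphi(x).$$
Consequently $\mathbb E\Phi(B+L'')-\mathbb E\Phi(B)\gtrsim\mathcal J$.

Since $L'$ is independent of $L''$, we have $\mathbb E\Phi(L^h)\ge\mathbb E\Phi(B+L'')-2W_1(L',B)$. Hence
$$\mathcal J\lesssim\Delta+W_1(L',B).$$
Apply Proposition 11 to the truncated measure, for which $v=\int_{|x|>J}x^2d\nu_h$. Using $|\chi(x)|\le x^2$, and then (14) and (17), we get
$$W_1(L',B)\lesssim v+\varphi(J)+\mathcal S+\mathcal M\lesssim v+\Delta .$$
Finally, $x^2=o(\varphi(x))$ as $x\to0$. So for every $\varepsilon'>0$,
$$v\le\varepsilon'\mathcal J+C_{\varepsilon'}\int\min(x^2,x^4)\,d\nu_h .$$
Taking $\varepsilon'$ small and using (14) gives $\mathcal J\lesssim\Delta$. Together with (14), this proves Theorem 1. $\square$

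## 6. Proofs of Theorem 2 and Corollary 3

**Theorem 2, upper bound.** Use the ordinary Haar basis $(g_I)$ of $L^2(\mathbb R)$, with $f_I=|I|^{-1/2}1_I$ and all lengths $\tau\in2^{\mathbb Z}$. There is no term $e_0$, and every $F_k$ has the properties listed for interior intervals.

The function $a(t)=c_d^\circ\int(t-s)_+^dg_{(0,1]}(s)\,ds$ satisfies $|a(t)|\lesssim(1+|t|)^{d-1}$ and $|a'(t)|\lesssim(1+|t|)^{d-2}$, because $g_{(0,1]}$ has mean zero. Now $a_k(t)=a(t-k)-a(-k)$ for $k\in\mathbb Z$. So the square-sum bound of Lemma 7 holds, and with it (4). For every $\tau$,
$$\sum_{|I|=\tau}\|e_I\|\le\tau^G\int_0^{1/\tau}\sum_k|a'(t-k)|\,dt\lesssim\tau^{G-1}.$$
These are the only properties of the $e_I$ used for interior intervals in Steps 3 and 4 of Proposition 11. Hence the levels $\tau\le1$ contribute $O(\mathcal P+|\int_{|x|\le1}x^3d\mu|)$.

For $\tau>1$, use Lemma 10 with $\ell=1$ and $E=\{|x|\le\delta\sqrt\tau\}$. Uniformly in $\tau$,
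$$\mathbb E|D_I-Z_I|\lesssim\eta^2+v+\Big|\int_{|x|\le1}x^3d\mu\Big|+\int\min(x^2,x^4)\,d\mu .$$
The last integral is $O(\mathcal P)$ by (11), and $\sum_{\tau>1}\tau^{G-1}<\infty$. The argument for independence of the $Z_I$ is unchanged. Thus, for both choices of $\mu$,
$$W_1\Big(\int K^\circ dX^\mu,B\Big)\lesssim\mathcal P+\Big|\int_{|x|\le1}x^3d\mu\Big|. \tag{18}$$

**Theorem 2, lower bound.** The function $K^\circ(1,\cdot)$ is bounded, nonnegative and square integrable. Define $\zeta$ as in Section 5, integrating over $s\in\mathbb R$. Then
$$\operatorname{Re}\zeta\asymp\int\min(x^2,x^4)\,d\nu_h,\qquad\operatorname{Im}\zeta=-\tfrac16\int K^\circ(1,s)^3ds\int_{|x|\le1}x^3d\nu_h+O(\operatorname{Re}\zeta).$$
So $\Delta^\circ$ dominates $\int\min(x^2,x^4)\,d\nu_h$ and the first two terms of the theorem.

In Steps 2 and 3 of Section 5, Jensen's inequality lets us discard the part of $L''$ driven by negative times when bounding $\mathbb E\Phi_0(L'')$ and $\mathbb E\Phi(B+L'')$ from below. The remaining part satisfies (16). Those two steps, with (18) in place of Proposition 11, give $\Delta^\circ\gtrsim\mathcal J$. $\square$

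**Corollary 3.** In case (a), $J\asymp h^{-1/2}\log h$. For $C$ large, the $\nu_h$-mass beyond $Ch^{-1/2}\log h$ is $O(h^{-1})$. So $\mathcal J\asymp\varphi(J)$.

In case (b), $J\asymp h^{1/p-1/2}$. The shell $2^nJ<|x|\le2^{n+1}J$ contributes $O(2^{n(2-p)}\varphi(J))$ to $\mathcal J$. So again $\mathcal J\asymp\varphi(J)$. This proves both formulas for $\mathcal J$.

We always have $\mathcal M\gtrsim h^{1-1/(2d)}=h^{-(2-2G)/(2G-1)}$, and this is the exact order if $\int|x|^{1/d}d\nu<\infty$. In case (a), and in case (b) with $p>3$,
$$\int_{|x|\le1}x^3d\nu_h=\kappa h^{-1/2}+\epsilon_h,\qquad\int_{|x|\le1}x^3\lambda(x)\,d\nu_h=h^{-1/2}\big(\tfrac12\kappa\log h+O(1)\big).$$
When $d=\frac13$, the last error is absorbed by $\mathcal M$.

In case (a), $\epsilon_h$ and $\int_{|x|>1}x^2d\nu_h$ decay faster than any power of $h$. In case (b) they are $O(h^{1-p/2})$. Also in case (b), the two cubic integrals when $p\le3$, and $\mathcal M$ when $p\le1/d$, are $O(h^{1-p/2}\log^2h)$. All these quantities are $o(\mathcal J)$, because $p/2-1>G(1-2/p)$. $\square$

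## 7. Proof of Theorem 4

The process $L^0$ has a continuous version: apply Kolmogorov's criterion to its small-jump part, and add the finitely many large jumps and the drift.

Put $q=1$ if $\alpha>1$, and let $\Pi=\nu^0-\nu\ge0$. Since $-1<q-\alpha<0$,
$$\int x_\pm^q\,d\Pi=\int x_\pm^q\,d\rho\int_0^\infty s^{q-\alpha-1}(1-e^{-s})\,ds=|\Gamma(q-\alpha)|\int x_\pm^q\,d\rho. \tag{19}$$

**Upper bound.** We may assume that both integrals in (19) are finite. Then $X^0$ has the law of $\bar X_t+R_t-b_0t$. Here $R$ is an independent uncompensated sum of jumps with intensity $\Pi$, and $b_0=1_{\alpha>1}\int x\,d\Pi$.

Since $K$ increases in $t$, we have $\|K(\cdot,s)\|=K(1,s)$. Self-similarity of $X^0$ and subadditivity of $x^q$ give
$$W_q(\hat L^h,L^0)\le h^{1-q/\alpha}\Big(\int|x|^qd\Pi+|b_0|\Big)\int_0^1K(1,s)^q\,ds .$$
For $\alpha>1$ the bracket equals $2\max_\pm\int x_\pm\,d\Pi$. By (19), this is the required bound.

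**Lower bound.** We use the following case of [7]. Let $U$ be a Lévy process with Lévy measure $\Lambda$, and suppose $\int_{|x|>1}|x|^qd\Lambda<\infty$. If $f$ is continuous, vanishes near zero and is $O(|x|^q)$, then $h^{-1}\mathbb Ef(U_h)\to\int f\,d\Lambda$ as $h\to0$.

The variables $h^{1/\alpha}L^0_1$ and $h^{1/\alpha}\hat L^h_1$ have the time-$h$ laws of two fixed Lévy processes. Their Lévy measures are the images of $ds\,\nu^0(dx)$ and $ds\,\nu(dx)$ under $(s,x)\mapsto xK(1,s)$. Both satisfy the moment condition, since $q<\alpha$. Hence
$$h^{-1}\big(\mathbb Ef(h^{1/\alpha}L^0_1)-\mathbb Ef(h^{1/\alpha}\hat L^h_1)\big)\to\int\!\!\int_0^1f(xK(1,s))\,ds\,\Pi(dx). \tag{20}$$

If $\alpha\le1$, take $f(x)=(|x|^q-\varepsilon)_+$, which satisfies $|f(x)-f(y)|\le|x-y|^q$. If $\alpha>1$, take $f(x)=2(\pm x-\varepsilon)_+$. Then $f(x)\mp x$ is 1-Lipschitz, and both variables are centred. In each case the left side of (20) is at most $h^{q/\alpha-1}W_q(\hat L^h,L^0)$. Letting $h\to0$, then $\varepsilon\downarrow0$, and using (19) completes the proof. $\square$
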